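\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\BB}{\mathbb B}
\newcommand{\cO}{\mathcal O}
\newcommand{\bb}{\mathbf b}
\newcommand{\bk}{\mathbf k}
\newcommand{\pa}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\EBE}{\operatorname{EBE}}

\begin{document}

\title[The Extended Bogomolny Equations with polynomial Higgs field]{The Extended Bogomolny Equations on $\R^2\times\R^+$ with polynomial Higgs field}
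\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Kobayashi--Hitchin correspondence for the $SU(n)$ extended Bogomolny equations on $\R^2\times\R^+$ with generalized Nahm pole boundary conditions and polynomial Higgs field. Solutions obeying a weak growth condition are classified by their holomorphic data and a vacuum at infinity. This covers real, complex and mixed symmetry breaking, as predicted by Gaiotto and Witten. For nilpotent Higgs fields the growth condition is automatic, so the classification needs no hypothesis at infinity.
\end{abstract}

\maketitle

\section{Introduction}

Witten \cite{W} proposed to compute the Jones polynomial by counting solutions of the Kapustin--Witten equations \cite{KW} on $\R^3\times\R^+$ which have a Nahm pole along the boundary and a further singularity along a knot. Gaiotto and Witten \cite{GW} approach this count by stretching the knot until it looks like a set of parallel lines. The equations then reduce to the extended Bogomolny equations on $X=\C_z\times\R^+_y$, for a connection, a complex Higgs field $\varphi$ and a real Higgs field $\phi_1$. The knot becomes a finite set of boundary points. As $y\to\infty$ the Higgs fields should approach a pair of diagonal matrices, called the vacuum. A nonzero limit of $\phi_1$ is called real symmetry breaking, and a nonzero limit of $\varphi$ complex symmetry breaking. The prediction of \cite[Section 2]{GW} is that in each vacuum the solutions are classified by holomorphic data.

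He and Mazzeo \cite{HM1,HM2} proved a correspondence of this kind with $\C$ replaced by a compact Riemann surface. On $X$, apart from the model solutions of \cite{W,Mi} and solutions independent of $z$, the results known to us concern the group $SU(2)$ and nilpotent $\varphi$. Diagonal solutions were constructed in \cite{HM1}. Taubes characterized the model solutions under a priori bounds \cite{T1} and found further solutions with one knot point \cite{T2}. Dimakis \cite{D1} classified the solutions which are asymptotic to a model solution at infinity by triples of polynomials $(P,Q,R)$. Sun \cite{Su} constructed a solution with real symmetry breaking for each such triple. Complex symmetry breaking is left open in \cite{Su}. For $SU(2)$ it is the subject of a sequel announced in \cite{D1}, which we have not seen.

Here we treat every rank, every polynomial spectral curve and every vacuum. We do not prescribe the behavior at infinity, but deduce it. Write $\rho=\sqrt{|z|^2+y^2}$, and fix $\chi\in\C[z,\lambda]$, monic of degree $n$ in $\lambda$ and without $\lambda^{n-1}$ term. The two sides of the correspondence are as follows.

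\begin{definition}
A solution of the extended Bogomolny equations on $X$ is \emph{tame} if, for some $C$,
\begin{equation}\label{tame}
|\phi_1|\le C\Big(\frac{1+\rho}{y}\Big)^{C}.
\end{equation}
Let $\EBE(\chi)$ be the set of gauge equivalence classes of tame $SU(n)$ solutions with $\det(\lambda-\varphi)=\chi$ which satisfy the generalized Nahm pole boundary condition (Subsection \ref{bc}) with finitely many knot points.
\end{definition}

The expected bound $|\phi_1|\le C(1+1/y)$ implies \eqref{tame}. The boundary condition is not required to be uniform in $z$.

\begin{definition}
A \emph{triple} $(E,\varphi,L)$ consists of the trivial holomorphic bundle $E$ of rank $n$ on $\C$, a holomorphic endomorphism $\varphi$ with characteristic polynomial $\chi$, and a line sub-bundle $L$, spanned by a nowhere vanishing holomorphic section $s$. Setting
\[
T=(s,\varphi s,\dots,\varphi^{n-1}s),\qquad W=\det T,
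\]
we require that $W$ has finitely many zeros. These form the set $\mathcal P$ of knot points.

A \emph{vacuum} $\bb$ is a factorization $\chi=\chi_1\cdots\chi_r$ in $\C[z,\lambda]$, with $\chi_j$ monic of degree $n_j\ge1$ in $\lambda$, together with real numbers $b_1<\dots<b_r$ such that $\sum n_jb_j=0$.
\end{definition}

A vacuum filters $E$ by the sub-bundles $V_j=\ker(\chi_1\cdots\chi_j)(\varphi)$. In a polynomial frame adapted to this filtration (Subsection \ref{holo}) put $B=\diag(b_1I_{n_1},\dots,b_rI_{n_r})$. A solution with given triple is described by a Hermitian metric $H$ on $E$ over $X$. The distance between two metrics is $d(K,Ke^\xi)=(\tr\xi^2)^{1/2}$.

\begin{theorem}\label{main}
For every triple and every vacuum $\bb$ there is exactly one solution $H^\bb$ such that
\begin{equation}\label{growth}
d(H^\bb,e^{yB})\le C\big(\log(2+\rho)+\log^+(1/y)\big)
\end{equation}
for some $C$. This gives a bijection between $\{\text{triples}\}/\text{isomorphism}\ \times\ \{\text{vacua}\}$ and $\EBE(\chi)$.
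\end{theorem}

When $\varphi$ is bounded on $\{y=1\}$, as in \cite{GW}, the polynomial $\chi$ does not depend on $z$. In that case we can say exactly when tameness is needed.

\begin{theorem}\label{nilpotent}
If $\varphi$ is nilpotent, every solution with finitely many knot points is tame. If $\chi$ is independent of $z$ and $\chi\ne\lambda^n$, every triple carries an infinite-dimensional family of solutions which are not tame.
\end{theorem}

The last theorem shows that our vacua are those of \cite{GW}.

\begin{theorem}\label{vacuum}
Let $\chi$ be independent of $z$. As $y\to\infty$, uniformly in $z$, the curvature of the solution $H^\bb$ tends to zero, and $(\varphi,2i\phi_1)$ converges up to unitary conjugation to the pair of diagonal matrices with joint eigenvalues $(\lambda,b_j)$, where $\lambda$ runs over the roots of $\chi_j$. For general $\chi$, the eigenvalues of $2i\phi_1$ converge to those of $B$ as $y\to\infty$, uniformly on each region $|z|\le y^A$.
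\end{theorem}

For $n=2$, nilpotent triples have a unique normal form
\[
\varphi=\begin{pmatrix}0&P\\0&0\end{pmatrix},\qquad s=\begin{pmatrix}Q\\R\end{pmatrix},
\]
with $P,R$ monic, $Q,R$ coprime and $\deg Q<\deg R$. By Theorems \ref{main} and \ref{nilpotent}, \emph{all} nilpotent $SU(2)$ solutions are parametrized by $(P,Q,R)$ and one number $b\ge0$. The solutions of \cite{D1} are those with $b=0$, the solutions of \cite{Su} are, up to scaling, those with $b>0$, and there are no others.

At the other extreme, let $\chi$ be independent of $z$ with distinct roots. Then $\varphi$ can be diagonalized, and $W$ is a constant multiple of the product of the entries of $s$. If $W$ has $m$ simple zeros at given points, each zero must be assigned to one entry. So there are exactly $n^m$ tame solutions in each vacuum.

We do not use the continuity method of \cite{HM2,D1,Su}. Solutions are obtained as limits of solutions of Donaldson's Dirichlet problem \cite{Do}. Without knots, the a priori bound adapts the domination argument which Li and Mochizuki \cite{LM} use for Hitchin's equation. Holomorphically, a triple with knots is a Hecke modification of one without (see \cite{DDX} and the references there), and we show that solutions can be modified accordingly, with an explicit bound. The main difficulty is to show that an arbitrary tame solution has a vacuum, and for this we use potential theory on the spectral curve. Other gauge groups and the twisted equations of \cite[Section 3]{GW} are not treated.

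Section 2 fixes the setting. Section 3 contains the local estimates for the nonlinear equation, and Section 4 the facts we need about the Laplacian on a half-space. The solutions are constructed in Section 5. Section 6 completes the proofs of Theorems \ref{main} and \ref{nilpotent}, and Section 7 proves Theorem \ref{vacuum}.

\section{Setting up the problem}

\subsection{The Extended Bogomolny Equations}
We use the Hermitian formulation of \cite{HM2,D1}. Let $z=x_2+ix_3$, $\pa=2\pa_z$, $\bar\pa=2\pa_{\bar z}$ and $\Delta=\bar\pa\pa+\pa_y^2$. In a parallel holomorphic gauge, $\varphi$ is an entire function of $z$ alone, and the unknown is a smooth positive Hermitian matrix $H(z,y)$ with $\det H=1$. The equations become
\begin{equation}\label{eq}
M(H)=M_\varphi(H):=-\bar\pa(H^{-1}\pa H)-\pa_y(H^{-1}\pa_yH)+[\varphi,\varphi^\dagger]=0,
\end{equation}
where $\varphi^\dagger=H^{-1}\varphi^*H$. The real Higgs field is given by
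\[
a=a_H:=H^{-1}\pa_yH=2i\phi_1 .
\]
Up to constants and adjoints, the components of the curvature are $\bar\pa(H^{-1}\pa H)$ and $\bar\pa a$. Two pairs $(\varphi,H)$ give gauge equivalent fields exactly when they differ by a holomorphic change of frame.

All metrics have determinant one. We write $|\cdot|_H$ for the norms induced by $H$ on vectors and tensors, and $|\cdot|$ when $H=I$. The norms $|a|$ and $|M(H)|$ are always taken with respect to $H$. The distance $d$ is Riemannian and invariant under changes of frame, and the path $y\mapsto H(z,y)$ has speed $|a|$. Since the determinants agree,
\begin{equation}\label{onesided}
H\le e^cK\quad\Longrightarrow\quad d(H,K)\le nc .
\end{equation}
In place of $\log(2+\rho)$ we use the comparable function
\[
\ell=\log\Big(y+1+\sqrt{|z|^2+(y+1)^2}\Big).
\]
It is harmonic on $X$ and satisfies $0<\pa_y\ell\le1$.

\subsection{Boundary conditions}\label{bc}
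Let $\varphi_\chi$ be the companion matrix of $\chi$, that is, multiplication by $\lambda$ on $\C[z,\lambda]/(\chi)$ in the basis $e_j=\lambda^{j-1}$. Then $\varphi T=T\varphi_\chi$. The triple $(\cO^n,\varphi_\chi,\cO e_1)$ has no knots, and we call it the \emph{companion triple}. For $\chi=\lambda^n$ it carries the Nahm pole solution
\[
N=\diag(c_jy^{n+1-2j}),\qquad c_{j+1}/c_j=j(n-j),\quad \textstyle\prod c_j=1 .
\]
Given any triple and metric $H$, put $h=|W|^{-2/n}T^*HT$ for $z\notin\mathcal P$. This does not depend on the frame or on the choice of $s$.

\begin{definition}\label{defsol}
A \emph{solution} for the triple $(E,\varphi,L)$ is a metric satisfying \eqref{eq} on $X$ such that
\begin{itemize}
\item[(B1)] $d(h,N)\to0$ as $y\to0$, locally uniformly in $z\in\C\setminus\mathcal P$;
\item[(B2)] $d(H,I)\le C\log(1/y)$ near each point of $\mathcal P\times\{0\}$.
\end{itemize}
\end{definition}

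Proposition \ref{regularity} shows that this is equivalent to the usual generalized Nahm pole condition on the metric, which is phrased in terms of model solutions. By (B1), away from $\mathcal P$ the line $L$ consists of the vectors with $|v|_H^2=O(y^{n-1})$, so $H$ determines $L$. An automorphism of a triple is scalar, because $s$ is generically cyclic. Thus gauge equivalence classes of solutions are the same as isomorphism classes of triples together with a metric as in Definition \ref{defsol}.

\subsection{The holomorphic data}\label{holo}
Rescale $s$ so that $W=\prod_{p\in\mathcal P}(z-p)^{m_p}$. The map $T^{-1}$ identifies $E$ with a submodule of $W^{-1}\cO^n$ containing $\cO^n$. As $\cO/(W)=\C[z]/(W)$, this submodule has a basis of rational vectors. In that frame $T$ and $\varphi=T\varphi_\chi T^{-1}$ are rational and entire, hence polynomial, and we may assume $\det T=W$. We call such a frame \emph{polynomial}.

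Given a vacuum, the kernels $V_j\subset\C[z]^n$ are saturated, so there is a polynomial frame adapted to them. For the companion triple we take, up to sign,
\begin{equation}\label{basis}
\lambda^k\chi_{j+1}\cdots\chi_r,\qquad 1\le j\le r,\quad 0\le k<n_j .
\end{equation}
In this frame $\varphi_\chi$ is block upper triangular with diagonal blocks $\varphi_{\chi_j}$. Applying $T$, we see that for every triple $\varphi$ has characteristic polynomial $\chi_j$ on $V_j/V_{j-1}$, and that $T$ is block upper triangular in adapted frames. With $\delta=\min(b_{j+1}-b_j)$ we have
\begin{equation}\label{triangular}
|g|_{e^{yB}}\le\begin{cases}|g|&\text{if $g$ is block upper triangular,}\\ e^{-\delta y/2}|g|&\text{if $g$ is strictly block upper triangular.}\end{cases}
\end{equation}
In particular \eqref{growth} does not depend on the adapted frame. It implies $y^{-1}\log|v|_H^2\to b_j$ for $v\in V_j(z)\setminus V_{j-1}(z)$, so it holds for at most one vacuum.

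\section{A priori estimates}

In this section $\varphi$ is any holomorphic matrix, not necessarily trace free. For $\Omega\subset\R^3$, give $\Omega\times T^3$ the complex coordinates $z$, $y+ix_1$, $w$, and add $\frac12\varphi\,d\bar w$ to the Dolbeault operator of the trivial bundle. For $T^3$-invariant metrics, \eqref{eq} is then the Hermitian Yang--Mills equation. Donaldson \cite[Theorem 1]{Do} proved that the Dirichlet problem for that equation is uniquely solvable on any compact K\"ahler manifold with nonempty boundary. By uniqueness, invariant data give an invariant solution. Together with the interior estimate of Bando and Siu \cite[Proposition 1]{BS} and Schauder theory, this gives the following.

\begin{theorem}\label{dirichlet}
\textup{(a)} On a smooth bounded domain in $\R^3$, equation \eqref{eq} has a unique solution with given smooth boundary values. The same holds for $y$-independent solutions over a disc in $\C$.

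\textup{(b)} If $M(H)=0$ and $|\varphi|+d(H,I)\le A$ on the unit ball, then each derivative of $H$ is bounded on the ball of radius $1/2$ in terms of $A$ and $n$.
\end{theorem}

So a locally uniformly bounded sequence of solutions of \eqref{eq} has a subsequence converging to a solution. The next two lemmas are versions of standard facts. Part (c) below is Simpson's estimate \cite{Si}, and Lemma \ref{distance} refines the identity in \cite[Proposition 5.1]{HM2}.

\begin{lemma}\label{bochner}
Let $M_\varphi(H)=0$.

\textup{(a)} If $v(z)$ is a nowhere zero holomorphic section of a tensor bundle of $E$, and $\perp$ denotes the component orthogonal to $v$, then
\[
|v|_H^2\,\Delta\log|v|_H^2\ge|(av)^\perp|_H^2-|(\varphi v)^\perp|_H^2 .
\]

\textup{(b)} If $M_{\varphi'}(K)=0$ and $T(z)$ is a nowhere zero holomorphic matrix with $\varphi T=T\varphi'$, then the logarithm of the operator norm $\|T\|_{K\to H}$ is subharmonic.

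\textup{(c)} If the eigenvalues of $\varphi$ satisfy $\sum|\lambda_j|^2\le\Lambda^2$ on a ball $\BB(x_0,R)$ where $H$ is defined, then $|\varphi|^2_H(x_0)\le\Lambda^2+C_nR^{-2}$.
\end{lemma}

\begin{proof}
Let $D=\pa+H^{-1}\pa H$. Then $\pa|v|_H^2=\langle Dv,v\rangle$ and $\pa_y|v|_H^2=\langle av,v\rangle$. Differentiating again and using \eqref{eq},
\begin{equation}\label{boch}
\Delta|v|_H^2=|Dv|_H^2+|av|_H^2+|\varphi^\dagger v|_H^2-|\varphi v|_H^2 .
\end{equation}
On passing to the logarithm the components along $v$ cancel, which gives (a). The same computation applies to $\operatorname{Sym}^mT$, which the induced Higgs field annihilates. So $\frac1m\log|\operatorname{Sym}^mT|$ is subharmonic for the induced Hilbert--Schmidt norm. It converges uniformly to $\log\|T\|$, which gives (b).

For (c), take $v=\varphi$ in \eqref{boch} to get $\Delta|\varphi|_H^2\ge|[\varphi,\varphi^\dagger]|_H^2$. In a unitary basis where $\varphi$ is upper triangular, $\sum_{i\le k}[\varphi,\varphi^\dagger]_{ii}=\sum_{i\le k<j}|\varphi_{ij}|^2$. Hence $f=|\varphi|_H^2-\Lambda^2$ satisfies $\Delta f\ge c_nf^2$ where it is positive. Now compare $f$ with the supersolution $C_nR^2(R^2-|x-x_0|^2)^{-2}$.
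\end{proof}

\begin{lemma}\label{distance}
For any metrics $H,K$, let $f=d(H,K)$ and $\mu=|M(H)|+|M(K)|$. Then, in the sense of distributions,
\[
\Delta f\ge-\mu,\qquad \tfrac12\Delta f^2\ge(|a_H|-|a_K|)^2-\mu f .
\]
If $M(H)=0$, then $|a_H|$ is subharmonic.
\end{lemma}

\begin{proof}
Write $H=Ke^\xi$, $c=H^{-1}\pa H-K^{-1}\pa K$ and $c'=a_H-a_K$. At a given point take a $K$-unitary eigenbasis of $\xi$, and put $t_{ij}=(\xi_i-\xi_j)/2$ and $\gamma(t)=te^t/\sinh t>0$. With $D=\pa+[K^{-1}\pa K,\cdot\,]$ we have $c=e^{-\xi}De^\xi$, so $(D\xi)_{ij}=\gamma(t_{ij})c_{ij}$. Moreover $D\xi$ is the $K$-adjoint of $\bar\pa\xi$. The same holds in the $y$ direction. Therefore $\frac12\pa f^2=\tr\xi c$, $\frac12\pa_yf^2=\tr\xi c'$, and
\[
\tfrac12\Delta f^2=\tr\xi\big(M(K)-M(H)\big)+\sum\gamma(t_{ij})\big(|c_{ij}|^2+|c'_{ij}|^2\big)+\sum2t_{ij}(e^{2t_{ij}}-1)|\varphi_{ij}|^2 .
\]
The first term is at least $-\mu f$, since $\xi$ is self-adjoint for both metrics. The last sum is nonnegative. The diagonal terms of the middle sum dominate $|\nabla f|^2$. So $\Delta\sqrt{f^2+\epsilon}\ge-\mu$ for all $\epsilon>0$, which proves the first inequality.

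Next, $\alpha=e^{\xi/2}a_He^{-\xi/2}$ and $\beta=a_K$ are Hermitian matrices of norms $|a_H|$ and $|a_K|$. Symmetrizing in $i,j$ gives
\[
\sum\gamma(t_{ij})|c'_{ij}|^2=\sum\Big(t_{ij}\coth t_{ij}\,(|\alpha_{ij}|^2+|\beta_{ij}|^2)-\frac{2t_{ij}}{\sinh t_{ij}}\operatorname{Re}\alpha_{ij}\bar\beta_{ij}\Big).
\]
This is at least $(|\alpha|-|\beta|)^2$, because $t\coth t\ge1\ge t/\sinh t$. Finally, if $M(H)=0$, then $|a_H|$ is the locally uniform limit as $t\downarrow0$ of the subharmonic functions $t^{-1}d(H(z,y+t),H(z,y))$.
\end{proof}

The following gradient estimate does not depend on the size of $\varphi$. Let $Z_R$ be the cylinder $|z-z_0|\le R$, $|y-y_0|\le R$ with center $x_0$.

\begin{lemma}\label{cylinder}
Let $H_1(z)$ be a metric and $B$ a constant trace-free Hermitian matrix commuting with $\varphi$ and $H_1$. Suppose that $d(H,H_1e^{yB})\le\omega$ and $|M(H)|\le\omega R^{-2}$ on $Z_R$. Then there is a $y$-independent solution $K_1$ of \eqref{eq}, commuting with $B$, such that $d(H,K_1e^{yB})\le6\omega$ on $Z_R$. Moreover
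\[
\fint_{Z_{R/2}}(|a_H|-|B|)^2\le C\omega^2R^{-2}.
\]
In particular, if $M(H)=0$, then
\begin{equation}\label{speed}
|a_H|(x_0)\le CR^{-1}\sup_{Z_R}d\big(H(z,y),H(z,y_0)\big).
\end{equation}
\end{lemma}

\begin{proof}
Translate and rescale so that $x_0=0$ and $R=1$. Let $K_1$ solve the Dirichlet problem over the disc with boundary values $H_1$. By uniqueness it commutes with $e^{itB}$, hence with $B$. So $K=K_1e^{yB}$ solves \eqref{eq}, and $a_K=B$.

Put $f=d(H,K)$ and $m=\max d(H_1,K_1)$. Then $|f-d(H_1,K_1)|\le\omega$, so $f\le\omega$ on the side of the cylinder and $f\le m+\omega$ everywhere. As $\Delta f\ge-\omega$, the maximum principle gives
\[
f\le\omega+\tfrac\omega4(1-|z|^2)+m\big(y^2+\tfrac12(1-|z|^2)\big).
\]
At $y=0$ this yields $m-\omega\le\frac54\omega+\frac12m$. Thus $f\le6\omega$. The integral bound follows by testing the second inequality of Lemma \ref{distance} against a cutoff function. For \eqref{speed} take $B=0$ and $H_1=H(\cdot,y_0)$, and use that $|a_H|$ is subharmonic.
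\end{proof}

\section{Linear analysis}

The only linear operator we need is the scalar Laplacian. We use \cite{AG} as a reference for potential theory. Let $\BB_R^+\subset X$ be a half-ball of radius $R$ centered at a boundary point.

\begin{lemma}\label{boundary}
Let $f\ge0$ be continuous on $\BB_R^+$ and tend to $0$ at all but finitely many points of the flat boundary.

\textup{(a)} If $f$ is bounded and subharmonic, then $f\le C_1(y/R)\sup f$ on $\BB^+_{R/2}$, where $C_1\ge1$ is universal.

\textup{(b)} If $f\in L^3$ and $\Delta f\ge-A/y$ on $\{f>0\}$, then $f\le Cy^{1/2}$ on $\BB^+_{R/4}$, where $C$ depends only on $A$, $R$ and a bound for $\|f\|_{L^1}$.
\end{lemma}

\begin{proof}
For (a), compare $f$ with the harmonic measure of the curved part of the boundary. For (b), note that $\Delta y^{1/2}=-\frac14y^{-3/2}$. So $g=(f-4A\sqrt{Ry})_+$, extended by zero to the full ball, is subharmonic away from the exceptional points. Cutting off a test function at distance $\epsilon$ from such a point produces an error at most $C\epsilon^{-2}\int_{\BB_\epsilon}g\le C\|g\|_{L^3(\BB_\epsilon)}\to0$. Hence $g$ is subharmonic on the ball. The mean value inequality bounds it on $\BB^+_{R/2}$, and (a) applies there.
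\end{proof}

\begin{lemma}\label{linear}
Let $f\ge0$ be continuous on $\overline X$, zero on the boundary, and subharmonic and locally Lipschitz on $X$. If $f\le C\ell$, then $f=0$. If $|\pa_yf|\le C((1+\rho)/y)^A$, then $f\le C'y$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{boundary}(a) as $R\to\infty$. For the second we may assume $A\ge2$. Let $m(t)=\max_{\rho\le t}f$, let $1\le R\le t<t'\le2R$, and put $y_1=(t'-t)/2C_1$. Lemma \ref{boundary}(a), on half-balls of radius $t'-t$, gives $f(z,y)\le\frac12m(t')$ for $|z|\le t$ and $y\le y_1$. Integrating $\pa_yf$ upwards from $y_1$, we get
\[
m(t)\le\tfrac12m(t')+CR^A(t'-t)^{1-A}.
\]
Iterate this along $t_i=(2-\theta^i)R$, where $\theta^{1-A}=3/2$. The result is $m(R)\le CR\sum(3/4)^i$. Now apply Lemma \ref{boundary}(a) again and let $R\to\infty$.
\end{proof}

If $u\ge0$ is superharmonic on $X$, then
\begin{equation}\label{lift}
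\tilde u(z,\mathbf y)=u(z,|\mathbf y|)/|\mathbf y|,\qquad(z,\mathbf y)\in\C\times\R^3=\R^5,
\end{equation}
is superharmonic for $\mathbf y\ne0$. It extends superharmonically to $\R^5$, because $\C\times\{0\}$ is polar. We use this to prove a Phragm\'en--Lindel\"of type statement along vertical tubes of fixed width.

\begin{lemma}\label{slope}
To every continuous subharmonic function $g$ on $\{y>1\}$ with $g\le C(y+\ell)$ one can assign a real number $\sigma(g)$ with the following properties.

\textup{(a)} $g\le\sigma(g)y+C'\ell$.

\textup{(b)} For any finite family of such functions there is a sequence $\tau_i\to\infty$ along which $\tau_i^{-1}g(z,1+\tau_it)\to\sigma(g)\,t$ in $L^1_{\rm loc}(\C\times(0,1))$, for each $g$ in the family.
\end{lemma}

\begin{proof}
Let $u(z,y)$ be the value of $C(y+\ell)-g$ at $(z,y+1)$. By the Riesz decomposition on $\R^5$, $\tilde u=c+q$, where $c\ge0$ is constant, $q(x)=\int|x-x'|^{-3}d\mu(x')$, and $\mu\ge0$ satisfies $\int(1+|x'|)^{-3}d\mu<\infty$. With $\sigma(g)=C-c$ we have
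\[
g(z,1+y)=\sigma(g)y-y\,q(z,y)+C+C\ell(z,1+y),
\]
which gives (a).

For (b), replace $q$ by the sum of the potentials of the family. We need $q(z,\tau_it)\to0$ in $L^1_{\rm loc}$. For $\tau\ge2R\ge2$ let $m_R(\tau)$ be the average of $q$ over $\{|z|<R,\ |\mathbf y|<\tau\}$. The average of $|x-x'|^{-3}$ over this set is at most $C\tau^{-3}\log\tau$, and at most $C|x'|^{-3}$ if $|x'|>4\tau$. So
\[
m_R(\tau)\le C\tau^{-3}\log\tau\;\mu\{|x'|\le4\tau\}+C\int_{|x'|>4\tau}|x'|^{-3}d\mu .
\]
The last term tends to zero. The first has lower limit zero, because $\int^\infty\tau^{-4}\mu\{|x'|\le4\tau\}\,d\tau$ converges while $\int^\infty d\tau/(\tau\log\tau)$ diverges. Choose $\tau_i\ge2i$ with $m_i(\tau_i)\le i^{-3}$.
\end{proof}

\section{Existence}

Fix smooth domains $\Omega_i\Subset X$ which agree with $\{y>1/i\}$ inside $\{\rho<i\}$. We first treat the companion triple and then add the knots.

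\subsection{The trivial vacuum}

\begin{proposition}\label{trivial}
For any $\chi\in\C[z,\lambda]$ monic in $\lambda$, with no condition on the trace, the companion triple has a solution $K_\chi$ with $d(K_\chi,I)\le C(\ell+\log^+(1/y))$.
\end{proposition}

\begin{proof}
Let $K_i$ solve \eqref{eq} on $\Omega_i$ with boundary values $N$. Put $u_k=\log|e_1\wedge\dots\wedge e_k|^2_{K_i}$, so that $u_0=u_n=0$. Since $\varphi_\chi e_k=e_{k+1}$ for $k<n$, Lemma \ref{bochner}(a) gives
\[
\Delta u_k\ge-e^{u_{k+1}-2u_k+u_{k-1}}\qquad(0<k<n).
\]
The corresponding functions $u_k^N$ for $N$ satisfy this with equality. So $f_k=u_k-u_k^N$ obeys
\[
\Delta f_k\ge k(n-k)y^{-2}\big(1-e^{f_{k+1}-2f_k+f_{k-1}}\big).
\]
Suppose that the maximum $m$ of $f_k/k(n-k)$, over all $k$ and all points, is positive. It is attained at an interior point. There $f_{k+1}-2f_k+f_{k-1}\le-2m$, so $\Delta f_k>0$, a contradiction. In particular $|e_1|^2_{K_i}\le c_1y^{n-1}$.

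At a point of $\Omega_i$ with $\rho<i-1$, put $R=\min(1,y-1/i)$. Lemma \ref{bochner}(c) gives $|\varphi_\chi|_{K_i}\le C(1+\rho)^C+C/R$. This bounds the length of every $e_k=\varphi_\chi^{k-1}e_1$, so by \eqref{onesided}
\[
d(K_i,I)\le C\big(\ell+\log(1/R)\big).
\]
A subsequence therefore converges to a solution of \eqref{eq} with the stated bound.

It remains to check (B1). The functions $d(K_i,N)$, extended by zero to $X$, are continuous and uniformly bounded in $L^1$ on bounded sets. The matrix $\varphi_\chi-\varphi_{\lambda^n}$ is upper triangular, so its $N$-norm is bounded on bounded sets. Thus $|M(N)|\le C/y$ there. Lemmas \ref{distance} and \ref{boundary}(b) give $d(K_i,N)\le Cy^{1/2}$ on bounded sets, uniformly in $i$.
\end{proof}

\subsection{Symmetry breaking}

\begin{lemma}\label{gluing}
Let $K$ be a solution for the companion triple. Let $K_\infty$ be a metric on $\{y\ge1\}$ with $|M(K_\infty)|\le A\rho^{-5/2}$, and with $d(K,K_\infty)\le A\ell$ for $1\le y\le2$. Then there is a solution $K'$ with $d(K',K)\le Cy\ell$ for $y\le2$ and $d(K',K_\infty)\le C\ell$ for $y\ge1$.
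\end{lemma}

\begin{proof}
Choose a smooth metric which equals $K$ for $y\le1$, equals $K_\infty$ for $y\ge2$, and lies on the geodesic joining them in between. Let $K_i$ solve \eqref{eq} on $\Omega_i$ with these boundary values. Put
\[
F=8A\big(y(\ell+10)-y^2\big),\qquad G=4A\big(3(\ell+10)+\rho^{-1/2}\big).
\]
Then $\Delta F\le0$ and $\Delta G=-A\rho^{-5/2}$. So $f=d(K_i,K)-F$ is subharmonic on $\Omega_i\cap\{y<2\}$, and $g=d(K_i,K_\infty)-G$ is subharmonic on $\Omega_i\cap\{y>1\}$. Both are nonpositive on $\pa\Omega_i$, because $F$ and $G$ are nonnegative on their regions and exceed $A\ell$ for $1\le y\le2$.

On $y=2$ we have $F-G>A\ell$, hence $f<g$. On $y=1$ we have $G-F>A\ell$, hence $g<f$. By the maximum principle, $\max f>0$ would imply $\max g>\max f$, and $\max g>0$ would imply the opposite. So $f,g\le0$. A subsequence of the $K_i$ converges, and the limit inherits (B1) from $K$.
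\end{proof}

Given a vacuum, work in the frame \eqref{basis} and set
\[
K_\infty=\bigoplus_je^{b_j(y+\kappa\ell)}K_{\chi_j}.
\]
Since $y+\kappa\ell$ is harmonic, this solves \eqref{eq} for the block diagonal part of $\varphi_\chi$. On $y\ge1$ that part has $K_\infty$-norm at most $C\rho^C$, and the rest of $\varphi_\chi$ has norm at most $C\rho^Ce^{-\delta\kappa\ell/2}$, with $C$ independent of $\kappa\ge0$. For large $\kappa$, Lemma \ref{gluing} applies with $K=K_\chi$. We obtain a solution $K^\bb$ for the companion triple which satisfies \eqref{growth}.

\subsection{Adding the knots}
Fix a triple in a polynomial frame, and define
\[
U=\sum_{p}m_p\log\big(y+\sqrt{|z-p|^2+y^2}\big),\qquad\Gamma=U-\log|W|=\sum_pm_p\operatorname{arcsinh}\frac y{|z-p|}.
\]
The function $U$ is harmonic on $X$, and $\Gamma$ is the Green potential in $X$ of a measure on the half-lines over $\mathcal P$. With $\Sigma=\sum_p\log^+(1/|z-p|)$ we have $\Gamma\le C(\ell+\Sigma)$ and
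\begin{equation}\label{average}
\fint_{\BB(x,\min(y,1)/2)}\Sigma\le C\big(1+\log^+(1/y)\big).
\end{equation}

\begin{proposition}\label{hecke}
Let $K$ be any solution for the companion triple. There is a unique solution $H$ for $(E,\varphi,L)$ with $d(h,K)\le2\Gamma$. If $K$ satisfies \eqref{growth}, so does $H$.
\end{proposition}

\begin{proof}
Assume $\mathcal P\neq\emptyset$. The matrix $Y=e^{-2U/n}TK^{-1}T^*$ is smooth and positive semidefinite on $X$, with determinant $e^{-2\Gamma}<1$. So there is a unique function $t>0$ with $\det(Y+tI)=1$, and it is smooth by the implicit function theorem. The metric $\tilde H=(Y+tI)^{-1}$ satisfies $\|T\|_{K\to\tilde H}\le e^{U/n}$.

Let $H_i$ solve \eqref{eq} on $\Omega_i$ with boundary values $\tilde H$. By Lemma \ref{bochner}(b) and the maximum principle, $\|T\|_{K\to H_i}\le e^{U/n}$ on $\Omega_i$. This says $h_i\le e^{2\Gamma/n}K$, so $d(h_i,K)\le2\Gamma$ by \eqref{onesided}. Hence, on bounded sets,
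\[
d(H_i,I)\le2\Gamma+d(K,I)+d\big(I,|W|^{-2/n}T^*T\big)\le C\big(1+\log^+(1/y)+\Sigma\big).
\]
Also $\Delta d(H_i,I)\ge-|M(I)|$, so the mean value inequality and \eqref{average} remove $\Sigma$ from this bound. A subsequence therefore converges on all of $X$. The limit satisfies (B2) by the same argument. It satisfies (B1) because $\Gamma$ vanishes on the boundary away from $\mathcal P$.

If $H'$ is another such solution, then $d(H,H')\le4\Gamma$. A nonnegative subharmonic minorant of a Green potential is zero, so $H=H'$.

Finally let $K$ satisfy \eqref{growth}, and use adapted frames. The last display with $e^{yB}$ in place of $I$, together with \eqref{triangular}, gives $d(H,e^{yB})\le C(\ell+\log^+(1/y)+\Sigma)$ on $X$. By \eqref{triangular}, $|M(e^{yB})|$ is bounded for bounded $z$, uniformly in $y$. So $\Sigma$ can be removed as before.
\end{proof}

Applying this to $K^\bb$ gives the solution $H^\bb$ of Theorem \ref{main}. Every solution satisfying \eqref{growth} is tame, since \eqref{speed} with $R=y/2$ gives
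\[
|a|\le Cy^{-1}\big(y+\ell+\log^+(1/y)\big)\le C\big((1+\rho)/y\big)^2 .
\]

\subsection{Regularity at the boundary}
For a tuple $\bk=(k_1,\dots,k_{n-1})$ of nonnegative integers, consider the triple with $s=e_1$, $\varphi_\bk e_j=z^{k_j}e_{j+1}$ and $\varphi_\bk e_n=0$. Its matrix $T_\bk$ is diagonal. Let $H_\bk$ be the solution which Proposition \ref{hecke} assigns to $K=N$. The problem it solves is invariant under conjugation by $\diag(e^{ij\theta})_{j=1}^n$ and under rotations of $z$. It is also invariant under dilations, combined with a constant diagonal change of frame. By uniqueness $H_\bk$ is diagonal and homogeneous, and then (B1) gives
\begin{equation}\label{model}
C^{-1}y^2\rho^{2k_j}\le(H_\bk)_{jj}/(H_\bk)_{j+1,j+1}\le Cy^2\rho^{2k_j}.
\end{equation}
The explicit models of \cite{W,Mi} are solutions for the same triple and satisfy \eqref{growth} with $B=0$. So they coincide with $H_\bk$ by Theorem \ref{main}, whose proof does not use this subsection.

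Now take any triple and a point of $\C$, which we move to $0$. Let $F_j$ be the saturation of the span of $s,\dots,\varphi^{j-1}s$. Then $\varphi F_j\subset F_{j+1}$. So near $0$ there is a unimodular frame adapted to this flag in which $\varphi-\varphi_\bk$ is upper triangular, for a unique $\bk$, the charge of the point.

\begin{proposition}\label{regularity}
Let $M(H)=0$. Conditions \textup{(B1)} and \textup{(B2)} hold if and only if, near each boundary point and in the above frame, $H=H_\bk e^\xi$ with $|\xi|_{H_\bk}+y|\nabla\xi|_{H_\bk}\le Cy^{\epsilon}$ for some $\epsilon>0$. Here $\nabla$ is the connection of the model.
\end{proposition}

\begin{proof}
In this frame $T=cT_\bk u$, where $c$ is a nonvanishing function and $u$ is upper unipotent and holomorphic for $z\ne0$. Since $d(u^*Nu,N)\to0$ as $y\to0$, condition (B1) is equivalent to $d(H,H_\bk)\to0$ away from the knot. This proves the ``if'' direction, as $H_\bk$ satisfies (B2).

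Conversely, \eqref{model} gives $|\varphi_\bk|_{H_\bk}\le C/y$ and $|\varphi-\varphi_\bk|_{H_\bk}\le C$. So $|M_\varphi(H_\bk)|\le C/y$. By (B2) we have $d(H,H_\bk)\in L^3$, and Lemma \ref{boundary}(b) gives $d(H,H_\bk)\le Cy^{1/2}$. Rescale $\BB(x,y/2)$ to unit size, and make a constant change of frame so that $H_\bk(x)=I$. By \eqref{model}, Theorem \ref{dirichlet}(b) bounds the second derivatives of both metrics uniformly. Interpolation gives the claim with $\epsilon=1/4$.
\end{proof}

\section{Uniqueness}

\subsection{Tame solutions}
To finish the proof of Theorem \ref{main} it remains to show the following.

\begin{theorem}\label{classification}
Every tame solution $H$ equals $H^\bb$ for some vacuum $\bb$.
\end{theorem}

\begin{proof}
\emph{Step 1: linear growth.} For any vacuum $\bb$ the function $f=d(H,H^\bb)$ is subharmonic. By (B1), (B2) and Lemma \ref{boundary}(b), it extends continuously by zero to the boundary. Also $|\pa_yf|\le|a_H|+|a_{H^\bb}|$. So Lemma \ref{linear} gives
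\begin{equation}\label{lin}
d(H,H^\bb)\le Cy .
\end{equation}
Taking the vacuum with $r=1$, we get $d(H,I)\le C(y+\ell)$ on $y\ge1$.

Write $\chi=\prod\pi^{m_\pi}$ with distinct irreducible factors $\pi$, monic of degree $n_\pi$ in $\lambda$. For $1\le k\le m_\pi$ let $\omega_{\pi,k}$ be the wedge product of a $\C[z]$-basis of $\ker\pi(\varphi)^k$, and put $g_{\pi,k}=\log|\omega_{\pi,k}|_H^2$ and $g_{\pi,0}=0$. These kernels are $\varphi$-invariant, so $g_{\pi,k}$ is subharmonic by Lemma \ref{bochner}(a). Lemma \ref{slope} applies, and we define
\[
b_{\pi,k}=\big(\sigma(g_{\pi,k})-\sigma(g_{\pi,k-1})\big)/n_\pi .
\]
Let $\tau_i$ be any sequence as in Lemma \ref{slope}(b) for a finite family containing all the $g_{\pi,k}$.

\emph{Step 2: the growth rate is the same on all sheets of a component.} Remove from $\C$ the knot points and the finitely many $z$ where $\prod\pi(z,\cdot)$ has a multiple root. Let $S_\pi$ be the part of the curve $\{\pi=0\}$ over what remains. It is a connected compact Riemann surface minus finitely many points. For $\zeta=(z,\lambda)\in S_\pi$ the matrix $\varphi(z)$ has a cyclic vector. So the spaces $J_k(\zeta)=\ker(\varphi(z)-\lambda)^k$, $k\le m_\pi$, have dimension $k$ and depend holomorphically on $\zeta$.

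By Lemma \ref{bochner}(c), $|\varphi|_H$ is bounded on $y\ge1$, locally uniformly in $z$. The projections onto the generalized eigenspaces are polynomials in $\varphi(z)$, so they are bounded in the same sense. Thus $H$ is uniformly comparable to the orthogonal sum of its restrictions to these spaces.

Fix $\pi$ and $k$. For a local holomorphic generator $\omega$ of $\det J_k$ let $g(\zeta,y)=\log|\omega|_H^2$, which is again subharmonic. The function
\[
F_i(\zeta,t)=\tau_i^{-1}\big(g(\zeta,1+\tau_it)-g(\zeta,1)\big)
\]
does not depend on $\omega$, so it is defined on $S_\pi\times[0,1]$. We have $|\pa_yg|\le n|a|$. By \eqref{tame}, the $F_i$ are therefore uniformly Lipschitz in $t$, locally in $\zeta$, and $\limsup_i|F_i|\le C$ with $C$ independent of $\zeta$.

For $0\le\eta\in C_c^\infty(0,1)$ put $G_i(\zeta)=\int F_i\eta\,dt$. Since $\Delta g\ge0$,
\[
\bar\pa\pa G_i\ge-\tau_i^{-2}\int F_i\eta''\,dt-O(\tau_i^{-1}),
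\]
and the right side tends to zero locally uniformly. So the $G_i$ are precompact in $L^1_{\rm loc}(S_\pi)$, and every limit is a bounded subharmonic function. Such a function extends over the punctures and is constant. By the comparability above, the sum of $F_i$ over the $n_\pi$ points above $z$ is $\tau_i^{-1}g_{\pi,k}(z,1+\tau_it)+O(\tau_i^{-1})$. Hence the constant is $n_\pi^{-1}\sigma(g_{\pi,k})\int t\eta\,dt$.

Pass to a subsequence along which $G_i$ converges almost everywhere, for all $\pi$, $k$ and a countable dense set of $\eta$. The Lipschitz bound then shows that for almost every $z$, and all $\zeta$ above it,
\begin{equation}\label{sheets}
F_i(\zeta,t)\to n_\pi^{-1}\sigma(g_{\pi,k})\,t\quad\text{uniformly on }[0,1].
\end{equation}

\emph{Step 3: the vacuum.} Fix such a $z$. For each $\zeta\in S_\pi$ above it choose a Jordan chain $v_1,\dots,v_{m_\pi}$, with $(\varphi-\lambda)v_k=v_{k-1}$ and $v_0=0$. Let $\nu_k(y)$ be the $H$-distance from $v_k$ to $J_{k-1}$. By \eqref{sheets},
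\begin{equation}\label{nu}
\log\nu_k^2=b_{\pi,k}\,y+o(\tau_i)\quad\text{uniformly for }1\le y\le1+\tau_i .
\end{equation}
Since $\nu_{k-1}\le|\varphi-\lambda|_H\,\nu_k$, we get $b_{\pi,k-1}\le b_{\pi,k}$. Since $\det H=1$, the product of all the $\nu_k$, over all $\zeta$ above $z$, is bounded above and below. So $\sum n_\pi b_{\pi,k}=0$. Let $b_1<\dots<b_r$ be the distinct values of the $b_{\pi,k}$, and let $\chi_j$ be the product of $\pi$ over the pairs $(\pi,k)$ with $b_{\pi,k}=b_j$. This is a vacuum $\bb$, and it does not depend on the sequence $\tau_i$.

\emph{Step 4: comparison with $H^\bb$.} We claim that, in the range of \eqref{nu},
\begin{equation}\label{vk}
|v_k|_H^2\le e^{b_{\pi,k}y+o(\tau_i)} .
\end{equation}
The argument is Lyapunov's for triangular systems. Let $f_1(y),f_2(y),\dots$ be the Gram--Schmidt frame of the chain, and write $\pa_yf_l=\sum_{j\le l}\Theta_{jl}f_j$. Then $\Theta_{jj}=-\pa_y\log\nu_j$. Differentiating the orthonormality relations shows that $-(\Theta+\Theta^*)$ is a compression of $a$, so the triangular matrix $\Theta$ is bounded. The coefficients of the constant vector $v_k=\sum_{j\le k}\alpha_jf_j$ satisfy $\alpha_k=\nu_k$ and
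\[
\pa_y(\alpha_j/\nu_j)=-\nu_j^{-1}\sum_{j<l\le k}\Theta_{jl}\alpha_l .
\]
Integrate from $y=1$, and use \eqref{nu} and $b_{\pi,j}\le b_{\pi,k}$. Descending induction on $j$ gives $|\alpha_j|^2\le e^{b_{\pi,k}y+o(\tau_i)}$, which proves \eqref{vk}.

If $b_{\pi,k}=b_j$, then $\pi^k$ divides $\chi_1\cdots\chi_j$, so $v_k\in V_j(z)$. Hence $H^\bb$ also satisfies \eqref{vk}, by \eqref{growth}. Consider the Hermitian form for which the vectors of all the chains are orthogonal, with squared lengths $e^{b_{\pi,k}y}$. Its determinant is independent of $y$, and both $H$ and $H^\bb$ are at most $e^{o(\tau_i)}$ times this form. By \eqref{onesided}, $d(H,H^\bb)(z,y)=o(\tau_i)$ for $1\le y\le1+\tau_i$.

Now repeat the argument with $f=d(H,H^\bb)$ included in the finite family, which \eqref{lin} allows. It shows that $\sigma(f)=0$. By Lemma \ref{slope}(a) and \eqref{lin}, $f\le C\ell$ on $X$. So $f=0$ by Lemma \ref{linear}.
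\end{proof}

\subsection{The role of the growth condition}

\begin{proof}[Proof of Theorem \ref{nilpotent}]
Let $\varphi$ be nilpotent and $H$ any solution. In a polynomial frame adapted to the kernels of the powers of $\varphi$, the matrix $\varphi$ is strictly upper triangular. Its superdiagonal entries $P_k$ vanish only at knot points. Let $g_k=\log|e_1\wedge\dots\wedge e_k|^2_H$, so that $g_0=g_n=0$. In the Gram--Schmidt frame, Lemma \ref{bochner}(a) gives $\Delta g_k\ge\sum_{i\le k<j}|a_{ji}|^2$, while $\pa_yg_k=\sum_{i\le k}a_{ii}$. As $a$ is self-adjoint,
\begin{equation}\label{afromg}
|a|\le C\sum_k\big(|\pa_yg_k|+(\Delta g_k)^{1/2}\big).
\end{equation}
Lemma \ref{bochner}(c) with $\Lambda=0$ gives
\[
|P_k|^2e^{2g_k-g_{k-1}-g_{k+1}}\le|\varphi|_H^2\le Cy^{-2}.
\]
The inverse of the Cartan matrix has positive entries, so $g_k\le C(1+\log^+(1/y)+\Sigma)$. Since $g_k$ is subharmonic, \eqref{average} removes $\Sigma$.

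Fix $x_0\in X$, and put $\epsilon=\min(y_0,1)/4$ and $\kappa=(1+\rho(x_0))/y_0$. The function $u=C\log(1/\epsilon)-g_k$ is nonnegative and superharmonic on $\{y>\epsilon\}$, and $u(0,1)\le C'\log(1/\epsilon)\le C''\kappa$. Lift it to $\R^5$ as in \eqref{lift}, with $y-\epsilon$ in place of $y$. Apply the mean value inequality on the ball of radius $4(1+\rho(x_0))$ about a point over $(0,1)$. This ball contains the preimage of $\BB(x_0,y_0/2)$, on which $y-\epsilon$ is comparable to $y_0$. Therefore
\[
\fint_{\BB(x_0,y_0/2)}u\le Cy_0\kappa^6 .
\]
Testing against a cutoff function bounds the mass of $-\Delta u$, and the $L^1$ gradient estimate for the Laplacian then gives
\[
\fint_{\BB(x_0,y_0/4)}\big(y_0|\nabla g_k|+y_0^2\Delta g_k\big)\le Cy_0\kappa^6 .
\]
Since $\kappa\ge\max(1,1/y_0)$, it follows from \eqref{afromg} that the average of $|a|$ over this ball is at most $C\kappa^6$. But $|a|$ is subharmonic, so $|a|(x_0)\le C\kappa^6$, and $H$ is tame.

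Now let $\chi\ne\lambda^n$ be independent of $z$. Its roots sum to zero, so $\chi=\chi'\chi''$ with coprime factors of positive degrees $n'$ and $n''$. In a constant frame $\varphi_\chi=\varphi_{\chi'}\oplus\varphi_{\chi''}$. Let $v$ be a finite real linear combination of the harmonic functions $\sinh(ky)\cos(kx_2)$, $k\ge1$. Then
\[
K_\infty=e^{n''v}K_{\chi'}\oplus e^{-n'v}K_{\chi''}
\]
solves \eqref{eq}, and $v$ is bounded for $y\le2$. Lemma \ref{gluing} and Proposition \ref{hecke} give, for any triple, a solution with $d(h,K_\infty)\le C\ell+2\Gamma$ on $y\ge1$. A nonzero $v$ grows exponentially along almost every vertical line. So different $v$ give different solutions, and those with $v\ne0$ are not tame.
\end{proof}

\section{Convergence to the vacuum}

\begin{lemma}\label{local}
Let $M(H)=0$ on the cylinder $Z_R$ about $x_0$, with $R=y_0/2$. Suppose that in some holomorphic frame $\varphi$ is block upper triangular, $|\varphi|\le y_0^A$ and $d(H,e^{yB})\le A\log y_0$. If $y_0$ is large in terms of $A$ and $B$, then at $x_0$
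\[
|a-B|_H+|[\varphi,B]|_H\le Cy_0^{-1/4}.
\]
\end{lemma}

\begin{proof}
If $B=0$ this follows from \eqref{speed}, so assume $B\neq0$. Let $\varphi'$ be the block diagonal part of $\varphi$. By \eqref{triangular}, the $H$-norms of $\varphi-\varphi'$, $[\varphi,B]$ and $M_{\varphi'}(H)$ are at most $y_0^Ce^{-\delta y_0/4}$. Put $\epsilon=y_0^{-1}\log y_0$, and take all averages over $Z_{R/2}$. Lemma \ref{cylinder}, applied to $\varphi'$ with $H_1=I$, gives $\fint|a|^2\le|B|^2+C\epsilon$.

Let $V_j$ be the span of the first $j$ blocks, let $\Pi_j$ be the $H$-orthogonal projection onto it, and put $B_H=\sum b_j(\Pi_j-\Pi_{j-1})$. We have $\tr a\Pi_j=\pa_y\log\det H|_{V_j}$ and $\log\det H|_{V_j}=y\tr B|_{V_j}+O(\log y_0)$. Integrating in $y$ gives $\fint\tr aB_H=|B|^2+O(\epsilon)$. Hence $q=|a-B_H|_H$ satisfies $\fint q^2\le C\epsilon$.

The endomorphism $w=B_H-B$ maps each $V_j$ into $V_{j-1}$, so $\langle[B_H,w],w\rangle\le-\delta|w|_H^2$. Also $\pa_y\Pi_j=\Pi_j(a-B_H)(1-\Pi_j)$, so $|\pa_yw|_H\le Cq$. Put $\theta^2=|w|_H^2/(1+|w|_H^2)$. From $\pa_y|w|_H^2=\langle[a,w],w\rangle+2\operatorname{Re}\langle\pa_yw,w\rangle$ we obtain
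\[
\pa_y\log(1+|w|_H^2)\le-\delta\theta^2+Cq\theta\le-\tfrac\delta2\theta^2+Cq^2 .
\]
As $|w|_H\le y_0^C$, integration gives $\fint\theta^2\le C\epsilon$. Altogether
\begin{equation}\label{inmeasure}
\fint\min\big(1,|a-B|_H^2\big)\le C\epsilon .
\end{equation}

To pass to a pointwise bound, let $f=|a-\frac12(B+B^\dagger)|_H+\frac12|B-B^\dagger|_H$, which lies between $|a-B|_H$ and $2|a-B|_H$. Its two terms are the speeds at $t=0$ of the families
\[
e^{-tB/2}H(z,y+t)e^{-tB/2}\qquad\text{and}\qquad e^{-itB/2}He^{itB/2}.
\]
These solve \eqref{eq} for Higgs fields $\varphi+ct[\varphi,B]+O(t^2)$ with $|c|=\frac12$. Applying Lemma \ref{distance} to their distances from $H$, and letting $t\to0$, we get $\Delta f\ge-C|\varphi|_H|[\varphi,B]|_H\ge-y_0^{-3}$. So
\[
\tilde f=\big(f+y_0^{-3}|x-x_0|^2-3y_0^{-1/4}\big)_+
\]
is subharmonic on $Z_{R/2}$. It is at most $y_0^C$, by \eqref{speed}. By \eqref{inmeasure}, it vanishes outside a set of relative measure $Cy_0^{-1/3}$. Applying the mean value inequality $k$ times, on balls of radius $R/2k$, gives $\tilde f(x_0)\le(Ck^3y_0^{-1/3})^ky_0^C$. For a large fixed $k$ this is at most $y_0^{-1/4}$.
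\end{proof}

\begin{proof}[Proof of Theorem \ref{vacuum}]
For $|z_0|\le y_0^A$, estimate \eqref{growth} shows that Lemma \ref{local} applies in the adapted polynomial frame. So $|B|_H$ is bounded and $\tr a^k\to\tr B^k$ for all $k$. This proves the statement for general $\chi$.

Let $\chi$ be independent of $z$. By uniqueness $K^\bb$ is invariant under translations in $z$, so $d(K^\bb,e^{yB})\le C\log y$ for $y\ge2$. If $|z_0|\ge y_0$ and $y_0$ is large, then $\Gamma$ is bounded on $Z_{y_0/2}$. Use the image of the frame \eqref{basis} under $W^{-1/n}T$. In this frame $\varphi$ is constant and $d(H,K^\bb)\le2\Gamma$, so Lemma \ref{local} applies here too. Its conclusion therefore holds uniformly in $z$.

By Lemma \ref{bochner}(c), $|\varphi|_H^2\le\sum|\lambda_j|^2+Cy^{-2}$. Thus, in unitary frames, $(\varphi,a)$ is bounded as $y\to\infty$, and every limit is a commuting pair of normal matrices. The traces $\tr\varphi^ka^l$ converge to the constants $\tr\varphi^kB^l$, and these determine the joint eigenvalues as stated.

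It remains to bound the curvature. On the unit cylinder about $x_0$, both $|a|$ and $|\varphi|_H$ are bounded. Apply Lemma \ref{cylinder} with $H_1=H(\cdot,y_0)$, and with the Higgs field and the constant matrix both equal to zero. It gives a flat metric $K_1$ at bounded distance from $H$. In a $K_1$-unitary holomorphic frame, $H$, $H^{-1}$, $\varphi$ and the holomorphic endomorphism $B$ are bounded. So are their derivatives near $x_0$, by Theorem \ref{dirichlet}(b). By interpolation $a-B\to0$ in $C^1$, hence $\bar\pa a\to0$ and $\pa_ya\to0$. Since $[\varphi,\varphi^\dagger]\to0$, equation \eqref{eq} gives $\bar\pa(H^{-1}\pa H)\to0$.
\end{proof}

\begin{remark}
For $\chi$ independent of $z$, the metric $K^\bb$ is a solution of Nahm's equations, the ground state described in \cite[Section 1.1]{GW}. Proposition \ref{hecke} gives $d(h,K^\bb)\le2\Gamma=O(y/|z|)$ for large $|z|$. So every tame solution approaches a ground state far from the knots.
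\end{remark}

\end{document}
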